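# A short proof that random 4-regular graphs have 3-star decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcourt and Postle proved that a random 4-regular graph whose order is divisible by 3 asymptotically almost surely decomposes into 3-stars. We give a short self-contained proof. The main part of the earlier proofs is an entropy maximisation for the second moment. We replace it by an exact integral formula and the factorisation of one quartic polynomial.

## 1. Introduction

Take $n$ *cells* of four *points* each. A *pairing* is a perfect matching of the $4n$ points. It defines a 4-regular multigraph on the cells [3]. A *$(3,0)$-orientation* of a pairing chooses a head and a tail in each pair so that every cell contains 0 or 3 tails. Throughout, $n\to\infty$ along multiples of 3.

**Theorem 1** (Delcourt and Postle [6]). *With probability tending to 1, a uniformly random pairing has a $(3,0)$-orientation. Consequently, with probability tending to 1, the edges of a uniformly random simple 4-regular graph on $n$ vertices can be partitioned into copies of $K_{1,3}$.*

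**Previous work.** Barát and Thomassen [2] conjectured that every planar 4-edge-connected 4-regular graph of order divisible by 3 has such a partition, and Lai [12] disproved this. Delcourt and Postle proved Theorem 1 with the small subgraph conditioning theorem of Robinson and Wormald [14] and Janson [9].

Most of their work concerns the second moment. They write it as a sum over two overlap parameters and apply Stirling's formula to each term. They then maximise a two-variable entropy function over a quadrilateral. This requires solving a stationary-point equation with radicals, treating four boundary segments and comparing values numerically. Finally they approximate the sum by an integral.

Delcourt, Greenhill, Isaev, Lidický and Postle [5] followed the same outline to extend the theorem to other degrees and star sizes. Harangi [8] and Gerencsér and Harangi [7] treat further ranges of these parameters by other methods. I know of no proof of Theorem 1 besides those in [5, 6].

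**What is new.** The theorem is not new, and we keep the idea of explaining the variance by short cycles. The simplifications are as follows.

1. The second moment is given exactly by the integral of a power of one explicit function, formula (4). The maximum of this function follows from the AM–GM inequality and the identity
$$9(1+r^2)^2-(8+12r^2+16r^3)=(1-r)^2(1+2r+9r^2).\tag{1}$$
No entropy function, stationary-point equation, boundary case or numerical estimate is needed.
2. The effect of short cycles, including all joint moments, is read off from two averages of signs in a single cell. We do not enumerate oriented cycles.

We also prove the conditioning step directly, by a short form of the argument of [9, 14]. Apart from calculus and Stirling's formula, the only result we quote is the method of moments for Poisson limits.

Integral representations of counts on random regular graphs are familiar in physics [1, 11] and in asymptotic enumeration [4]. Formula (4) is in that spirit.

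## 2. Planting an orientation

Write $\mathbb P$ and $\mathbb E$ for probability and expectation over a uniform pairing $M$. Let $Y=Y(M)$ be the number of $(3,0)$-orientations of $M$, and put $L=Y/\mathbb EY$.

A *signing* $\sigma$ labels $2n$ points $+1$ (heads) and $2n$ points $-1$ (tails), so that every cell has 0 or 3 tails. Thus $n/3$ cells are *leaves*, with four heads, and $2n/3$ cells are *centres*, with one head and three tails. The $(3,0)$-orientations of $M$ are the signings for which $M$ matches heads to tails. Each signing arises in this way from $(2n)!$ pairings, so Stirling's formula gives
$$\mathbb EY=\binom n{n/3}4^{2n/3}\frac{(2n)!}{(4n-1)!!}
=4^{5n/3}\binom n{n/3}\Big/\binom{4n}{2n}
\sim\frac3{\sqrt2}\Big(\frac{27}{16}\Big)^{n/3}.\tag{2}$$

Define the *planted* law $\mathbb Q$ as follows: choose a uniform signing $\sigma$, and let $M$ be a uniform bijection between its heads and its tails. The probability of obtaining $M$ is proportional to $Y(M)$, so $\mathbb Q(M)=L(M)\,\mathbb P(M)$. In particular,
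$$\mathbb EL^2=\mathbb E_{\mathbb Q}Y\,/\,\mathbb EY .$$

## 3. The second moment

**Lemma 2.** $\limsup \mathbb EL^2\le\sqrt{3/2}$.

*Proof.* **An exact formula.** Work under $\mathbb Q$ and condition on $\sigma$. Call a set of points *admissible* if every cell still has 0 or 3 tails after the signs on that set are reversed. Every orientation of $M$ is obtained from $\sigma$ by reversing some pairs. Hence $Y$ counts the admissible sets that are unions of pairs of $M$.

From a leaf, an admissible set takes nothing or three heads. From a centre it takes nothing, or the head and one tail, or all three tails. So the number $c_{k\ell}$ of admissible sets with $k$ heads and $\ell$ tails is given by
$$\sum_{k,\ell}c_{k\ell}\,x^ky^\ell=(1+4x^3)^{n/3}(1+3xy+y^3)^{2n/3}.\tag{3}$$
Such a set is a union of pairs with probability $1/\binom{2n}k$ if $k=\ell$, and with probability 0 otherwise. Therefore
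$$\mathbb E_{\mathbb Q}Y=\sum_k c_{kk}\Big/\binom{2n}k .$$

Write $z=e^{s+i\theta}$, and let $\nu$ be the probability measure on $\mathbb C$ given by
$$d\nu=\frac{ds\,d\theta}{4\pi\cosh^2s},\qquad s\in\mathbb R,\quad |\theta|\le\pi .$$
Under $\nu$ the angle $\theta$ is uniform, and $t=|z|^2/(1+|z|^2)=(1+\tanh s)/2$ is uniform on $[0,1]$ and independent of $\theta$. For $0\le k,\ell\le 2n$, the beta integral gives
$$\int\frac{z^k\bar z^{\,\ell}}{(1+|z|^2)^{2n}}\,d\nu
=\mathbf 1_{k=\ell}\int_0^1t^k(1-t)^{2n-k}\,dt
=\frac{\mathbf 1_{k=\ell}}{(2n+1)\binom{2n}k}.$$
Substitute $x=2^{-1/3}z$ and $y=2^{1/3}\bar z$ in (3). The powers of 2 cancel in the terms with $k=\ell$, and we obtain
$$\boxed{\ \mathbb E_{\mathbb Q}Y=(2n+1)\int F(z)^{n/3}\,d\nu,\qquad
F(z)=\frac{(1+2z^3)(1+3|z|^2+2\bar z^3)^2}{(1+|z|^2)^6}.\ }\tag{4}$$
(The scaling is chosen so that, at $z=1$, each cell ends up as a leaf with relative weight $1/3$.)

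**The maximum.** Let $r=|z|$. By the triangle inequality, AM–GM for three factors, and (1),
$$2(1+r^2)^6|F(z)|\le(2+4r^3)(1+3r^2+2r^3)^2
\le\Big(\frac{4+6r^2+8r^3}3\Big)^3\le\Big(\frac32(1+r^2)^2\Big)^3 .$$
Thus $|F|\le27/16$. Equality forces $r=1$ by (1), and then $z^3=1$ by the first inequality.

Put $f(s,\theta)=\frac{16}{27}|F(e^{s+i\theta})|$. This function has period $2\pi/3$ in $\theta$, so (4) gives
$$\mathbb E_{\mathbb Q}Y\le\Big(\frac{27}{16}\Big)^{n/3}\,\frac{3(2n+1)}{4\pi}\,I_n,
\qquad I_n=\iint_{|\theta|\le\pi/3}f^{n/3}\,\frac{ds\,d\theta}{\cosh^2s}.\tag{5}$$
On this strip $f<1$ except at the origin. Also $f\to16/27$ as $s\to-\infty$ and $f\to0$ as $s\to+\infty$, uniformly in $\theta$. Hence the complement of any fixed neighbourhood of the origin contributes exponentially little to $I_n$.

**The constant.** With $g=(2e^s+e^{-2s})/3-1=s^2+O(|s|^3)$, we have
$$f(s,0)=\frac{(1+g)(1+g/2)^2}{\cosh^6s}=1-s^2+O(|s|^3),$$
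$$f(0,\theta)=\Big(\frac{5+4\cos3\theta}9\Big)^{3/2}=1-3\theta^2+O(\theta^4).$$
Since $f$ is smooth near the origin and even in $\theta$, there is no $s\theta$ term. So
$$\log f=-s^2-3\theta^2+O(|s|^3+|\theta|^3).$$
In particular $\log f\le-(s^2+\theta^2)/2$ near the origin. Rescaling both variables by $\sqrt n$ and applying dominated convergence there, we get
$$nI_n\to\iint_{\mathbb R^2}e^{-u^2/3-v^2}\,du\,dv=\sqrt3\,\pi .$$
By (5), $\mathbb E_{\mathbb Q}Y\le\big(\tfrac{3\sqrt3}2+o(1)\big)(27/16)^{n/3}$. Dividing by (2) proves the lemma. ∎

## 4. Short cycles

Let $X_j$ be the number of $j$-cycles in the multigraph of $M$. Loops are 1-cycles, and two parallel edges form a 2-cycle. Put
$$\lambda_j=\frac{3^j}{2j},\qquad \mu_j=\lambda_j\big(1+(-\tfrac13)^j\big).$$

**Lemma 3.** *For fixed $k$, the vector $(X_1,\dots,X_k)$ converges in distribution to a vector of independent Poisson variables. Their means are $\lambda_j$ under $\mathbb P$ and $\mu_j$ under $\mathbb Q$.*

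The statement for $\mathbb P$ is due to Bollobás [3]. We prove both statements together.

*Proof.* Write $(x)_r$ for the falling factorial. By the method of moments [10, Theorem 6.10], it suffices to show that for all fixed integers $r_1,\dots,r_k\ge0$, the mean of $\prod_j(X_j)_{r_j}$ tends to $\prod_j\lambda_j^{r_j}$ under $\mathbb P$ and to $\prod_j\mu_j^{r_j}$ under $\mathbb Q$.

Let $H$ be a set of $h$ disjoint pairs, with $h$ fixed. Given $\sigma$, the planted pairing contains $H$ with probability $1/(2n)_h$ if each pair of $H$ has opposite signs, and with probability 0 otherwise. Hence
$$\mathbb P(H\subseteq M)=\frac{1+o(1)}{(4n)^h},\qquad
\mathbb Q(H\subseteq M)=\frac{1+o(1)}{(4n)^h}\,w(H),\tag{6}$$
where
$$w(H)=\mathbb E_\sigma\prod_{\{a,b\}\in H}(1-\sigma_a\sigma_b)\le2^h .$$

In a uniform signing, any fixed number of cells are asymptotically independent. Each is a leaf with probability $1/3$, and otherwise is a centre with a uniformly placed head. For distinct points $a,b$ of one cell,
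$$\mathbb E_\sigma\,\sigma_a=\tfrac13+\tfrac23\cdot(-\tfrac12)=0,\qquad
\mathbb E_\sigma\,\sigma_a\sigma_b=\tfrac13+\tfrac23\cdot0=\tfrac13 .$$
If $H$ is a $j$-cycle, expand the product in $w(H)$ as a sum over subsets of $H$. A nonempty proper subset uses exactly one point of some cell, so its contribution tends to 0. The two remaining terms give $w(H)\to1+(-\frac13)^j=\mu_j/\lambda_j$. For a union of cycles with no common cells, these limits multiply.

Now $\prod_j(X_j)_{r_j}$ counts ordered lists of distinct cycles in $M$, consisting of $r_1$ cycles of length 1, then $r_2$ of length 2, and so on. The number of possible $j$-cycles is $(n)_j12^j/(2j)\sim\lambda_j(4n)^j$. Likewise, the number of possible lists whose cycles share no cells is asymptotic to $\prod_j\big(\lambda_j(4n)^j\big)^{r_j}$. By (6), these lists contribute the claimed limits.

In any other list that can occur in $M$, the union of the cycles has minimum degree at least 2 and is not 2-regular. If it covers $v$ cells, it therefore has at least $v+1$ pairs. For each of the boundedly many values of $v$ there are $O(n^v)$ such lists. By (6), they contribute $O(1/n)$ under either law. ∎

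## 5. Proof of Theorem 1

We approximate $L$ by a function of $X=(X_1,\dots,X_k)$ that is rarely small.

Let $p$ and $q$ be the limiting laws of $X$ under $\mathbb P$ and $\mathbb Q$. Summing the exponential series in each coordinate gives
$$\sum_x\frac{q(x)^2}{p(x)}=\exp\sum_{j\le k}\frac{(\mu_j-\lambda_j)^2}{\lambda_j}
=\exp\sum_{j\le k}\frac{1}{2j\,3^j},$$
which increases to $\sqrt{3/2}$ as $k\to\infty$. Similarly, since $\mu_j\ge\lambda_j/2$,
$$\sum_x\frac{p(x)^2}{q(x)}=\exp\sum_{j\le k}\frac{(\mu_j-\lambda_j)^2}{\mu_j}\le\frac32 .\tag{7}$$

Fix $\varepsilon>0$. Choose $k$, and then a finite set $S\subset\mathbb Z_{\ge0}^k$, such that
$$p(S)>1-\varepsilon\qquad\text{and}\qquad A:=\sum_{x\in S}\frac{q(x)^2}{p(x)}>\sqrt{3/2}-\varepsilon^3 .$$
Let $W=q(X)/p(X)$ if $X\in S$, and let $W=0$ otherwise. By Lemma 3, both $\mathbb EW^2$ and $\mathbb E[LW]=\mathbb E_{\mathbb Q}W$ tend to $A$. Lemma 2 then gives
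$$\limsup\mathbb E(L-W)^2\le\sqrt{3/2}-A<\varepsilon^3 .$$
By Lemma 3 and (7),
$$\lim\mathbb P(W<\varepsilon)\le\varepsilon+\sum_{x:\,q(x)<\varepsilon p(x)}p(x)
\le\varepsilon+\varepsilon\sum_x\frac{p(x)^2}{q(x)}\le\frac52\,\varepsilon .$$
If $Y=0$, then either $W<\varepsilon$ or $(L-W)^2\ge\varepsilon^2$. By Markov's inequality,
$$\limsup\mathbb P(Y=0)\le\tfrac52\varepsilon+\varepsilon .$$
Since $\varepsilon$ is arbitrary, $\mathbb P(Y=0)\to0$. This is the first assertion.

The multigraph is simple exactly when $X_1=X_2=0$. By Lemma 3 this event has probability tending to $e^{-15/4}>0$, so $\mathbb P(Y=0\mid\text{simple})\to0$. Each simple 4-regular graph comes from $24^n$ pairings, so the conditioned graph is uniform. In a $(3,0)$-orientation of a simple graph, the three edges leaving each centre form a $K_{1,3}$, and these stars partition the edges. ∎
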